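\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\adj}{\operatorname{adj}}

\title{Null geodesics, tails, and a finite test for Huygens' principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Huygens' principle for a normally hyperbolic system of rank $r$ in even dimension $n\ge4$ implies an infinite sequence of conditions on the coefficients, the moment conditions. We determine when these are sufficient. The first $16^{n^2}r$ of them, or the first $240r$ in four dimensions, imply Huygens' principle everywhere if the coefficients are analytic, and near every point of a dense open set if they are smooth. The smooth statement is sharp: in every even dimension $n\ge4$ there is a smooth vacuum metric for which all the moment conditions hold identically, while Huygens' principle fails near every point of a set of nearly full measure.
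\end{abstract}

\maketitle

\section{Introduction}

In his lectures of 1923, Hadamard \cite{Had} asked which hyperbolic equations of the second order transmit sharp signals, so that their Green functions are supported on the light cone. He showed that this property, Huygens' principle, holds exactly when a certain function of two points, the tail, vanishes whenever the points are joined by a null geodesic. The tail is defined by repeated integration along geodesics, and can rarely be computed. Work on the problem has therefore largely proceeded by expanding the tail about the vertex of the cone. Each Taylor coefficient yields a differential equation for the coefficients of the operator. In conformally covariant form, these are the moment conditions of G\"unther \cite{Gbook}.

The first few conditions have been remarkably effective. Mathisson \cite{Mat} used conditions of this kind to solve the scalar problem in Minkowski space. After G\"unther \cite{G65} found that plane waves obey Huygens' principle, McLenaghan \cite{McL} solved the problem for empty space-times. Petrov types N and III were later treated by Carminati and McLenaghan \cite{CM} and by Czapor, McLenaghan and Sasse \cite{CMS}. The survey of Belger, Schimming and W\"unsch \cite{BSW} describes much more. In each of these cases a finite set of conditions turns out to be sufficient, but this is learned only by finding all of its solutions.

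The present work asks whether the method is complete in general. There are two questions. How many conditions are needed? And do the conditions, even all together, imply Huygens' principle? For analytic coefficients the second answer is plainly yes. The basis theorem of Ritt and Raudenbush \cite{Ritt} shows that some finite set of the conditions implies the rest, but gives no way of recognizing such a set. For smooth coefficients, the conditions say only that the tail vanishes to infinite order at the vertex. We know of no earlier explicit bound in the first question, and of no general answer to the second in the smooth case.

Our first main result, Theorem \ref{finite}, gives a bound for operators on vector bundles of any rank $r$, in any even dimension $n\ge4$. It is enough to impose the first $16^{n^2}r$ conditions, or the first $240r$ when $n=4$. They imply Huygens' principle everywhere in the analytic case, and near each point of a dense open set in the smooth case. The reason is that, along a null geodesic, a scalar multiple of the tail is a kernel of \emph{finite rank}, with a bound that is independent of the operator.

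Our second main result, Theorem \ref{counter}, shows that the dense open set cannot be replaced by the whole manifold, nor by a set of full measure. The example is a vacuum metric containing infinitely many disjoint gravitational sandwich waves. Neither of two such waves produces a tail by itself. We choose them so that a ray crossing both does acquire one.

These results concern the completeness of the test. They do not classify the operators that pass it, and we do not expect the constants to be optimal. An example in the last section shows, however, that in four dimensions the linear dependence on $r$ is the correct one.

\section{Preliminaries}

\subsection{Hadamard's criterion}
Let $(M,g)$ be a smooth Lorentzian manifold of even dimension $n\ge4$, and put
$$d=n-2=2m.$$
All considerations are local. Let
$$L=g^{ab}\partial_a\partial_b+A^a\partial_a+B$$
be a normally hyperbolic operator, where $A^a$ and $B$ are smooth complex $r\times r$ matrices. In a convex neighborhood, let $\Gamma(x,y)$ be the squared geodesic distance and $U_j(x,y)$ the Hadamard coefficients. With all derivatives taken in $x$, they satisfy
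\begin{align}
g^{ab}\Gamma_a\Gamma_b&=4\Gamma,\label{eik}\\
2g^{ab}\Gamma_a\partial_bU_j+\left(g^{ab}\Gamma_{ab}+A^a\Gamma_a-2n+4j\right)U_j&=-LU_{j-1},\label{transport}
\end{align}
where $U_{-1}=0$ and $U_0(y,y)$ is the identity. The $U_j$ are smooth, and are analytic if $L$ is.

We use the following classical facts \cite{Had}, \cite{Gbook}. In a small causal domain, away from the diagonal, the retarded and advanced Green functions have the form
\begin{equation}\label{green}
\sum_{j<m}\kappa_jU_j\,\delta^{(m-1-j)}(\Gamma)+V\,\mathbf 1_{\Gamma\ge0}
\end{equation}
on their respective halves of the cone. Here $V$ is smooth up to the cone, $V=\kappa_mU_m$ on the cone, and the $\kappa_j$ are nonzero constants. Huygens' principle is the vanishing of $V$. \emph{Hadamard's criterion} states that it holds in the domain if and only if $U_m(x,y)=0$ whenever $\Gamma(x,y)=0$. We say that $L$ satisfies Huygens' principle \emph{near} a point if it does so in some neighborhood of that point.

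\subsection{The moment conditions}
\begin{definition}
The \emph{moment condition of order $j\ge0$} is that
\begin{equation}\tag{$H_j$}
\left.\frac{d^j}{d\lambda^j}\right|_{\lambda=0}U_m(\exp_y\lambda k,\,y)=0
\end{equation}
for every $y\in M$ and every null vector $k$ at $y$.
\end{definition}

Thus $(H_0),\dots,(H_{N-1})$ say that the tail is $O(\lambda^N)$ along every null geodesic, a statement independent of the trivialization. By \eqref{eik} and \eqref{transport}, each $(H_j)$ is a computable system of polynomial equations in $g$, $g^{-1}$, $A$, $B$ and their derivatives.

\subsection{Stationary phase}
Let $f(\theta)$ be a real function on $\mathbb R^d$ with a nondegenerate critical point at $0$. Let $\tilde f$ be $f$ minus its Taylor polynomial of degree two. For $u$ supported near $0$,
\begin{equation}\label{sp}
\int e^{i\omega f}u\,d\theta\sim e^{i\omega f(0)}\det\left(\frac{\omega f''(0)}{2\pi i}\right)^{-1/2}\sum_{j\ge0}\omega^{-j}\mathcal L_ju
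\end{equation}
as $\omega\to+\infty$, where
\begin{equation}\label{Lj}
\mathcal L_ju=\sum_{\nu-\mu=j,\ 2\nu\ge3\mu}\frac{i^{-j}(-2)^{-\nu}}{\mu!\,\nu!}\left\langle f''(0)^{-1}\partial,\partial\right\rangle^{\nu}\left(\tilde f^\mu u\right)(0).
\end{equation}
The expansion also holds with smooth parameters \cite[Theorems 7.7.5 and 7.7.6]{Hor}.

\section{The tail along a null geodesic}

\subsection{Separation of the two points}\label{separation}
Take coordinates $(t,z)$ in a small neighborhood, with the level sets of $t$ spacelike. Let $\gamma$ be a null geodesic in this neighborhood, parametrized by $t$. Translate $t$ so that any chosen point of $\gamma$ has $t=0$.

On one half of the null cone the eikonal equation reads $\partial_t\phi=h(x,\partial_z\phi)$. Let $\phi(x,\xi)$ be its solution with $\phi=z\cdot\xi$ at $t=0$. Write $\xi=\omega\,\xi(\theta)$, with $\omega>0$, where $\theta\in\mathbb R^d$ is any local coordinate on the space of directions such that $\xi(0)$ is the direction of the initial covector of $\gamma$. Abbreviate $\phi(x,\xi(\theta))$ to $\phi(x,\theta)$.

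Differentiating the eikonal equation in $\theta$ shows that $\phi(x,0)$ and $\partial_\theta\phi(x,0)$ are constant along $\gamma$. It also shows that the symmetric matrix
$$S(t)=\partial_\theta^2\phi(\gamma(t),0)$$
satisfies $S'=h_{\xi\xi}(\phi_{z\theta},\phi_{z\theta})$. The form $h_{\xi\xi}$ is semidefinite with kernel spanned by $\phi_z$, and $\phi_z$ together with the columns of $\phi_{z\theta}$ is a basis. So $S'$ is definite, and
$$D(t,s)=\det\left(S(t)-S(s)\right)\ne0\qquad\text{for }t\neq s.$$

The null geodesics near $\gamma$ are labelled by $\theta$ and the constant values of $\phi$ and $p=\partial_\theta\phi$. Those through $\gamma(t)$ satisfy $\delta\phi=\partial_\theta\phi\cdot\delta\theta$ and $\delta p=S(t)\delta\theta$ to first order. So $S$ represents, in an affine chart of the Lagrangian Grassmannian, the \emph{Jacobi curve} of $\gamma$. This is the curve that assigns to $t$ the space of transverse Jacobi fields vanishing at $\gamma(t)$.

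Let $G$ be the difference of the retarded and advanced Green functions. We recall its description by geometrical optics, due to Lax \cite{Lax}; see also \cite[Section 5.1]{Dui}. Microlocally on our half of the null cone, every solution of $Lu=0$ is
$$u(x)=\int e^{i\phi(x,\xi)}a(x,\xi)\hat w(\xi)\,d\xi.$$
Here $a$ is a fixed classical $r\times r$ symbol of order zero, and $w$ is obtained from the Cauchy data of $u$ at $t=0$ by pseudodifferential operators. By Green's formula, the Cauchy data of $G(\cdot,y)$ are given by the kernels of the operators that solve the Cauchy problem for the transpose of $L$. So for $u=G(\cdot,y)$ we have microlocally $\hat w(\xi)=e^{-i\phi(y,\xi)}b(y,\xi)$, with $b$ a classical $r\times r$ symbol of order $-1$. Absorbing a Jacobian into $b$, we obtain
\begin{equation}\label{lax}
G(x,y)\equiv\int_0^\infty\!\!\int e^{i\omega(\phi(x,\theta)-\phi(y,\theta))}\,\omega^{d-1}\sum_{l,l'\ge0}\omega^{-l-l'}a_l(x,\theta)\,b_{l'}(y,\theta)\,d\theta\,d\omega
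\end{equation}
microlocally near pairs of covectors along $\gamma$. The sum is asymptotic for large $\omega$.

\begin{definition}
For $x=\gamma(t)$ and $y=\gamma(s)$, the \emph{tail kernel} is
$$K(t,s)=D(t,s)^{3m}\sum_{j+l+l'=m}\mathcal L_j\bigl(a_l(x,\cdot)\,b_{l'}(y,\cdot)\bigr),$$
where $\mathcal L_j$ is formed with $f=\phi(x,\cdot)-\phi(y,\cdot)$.
\end{definition}

In \eqref{Lj} we have $\nu\le3j\le3m$, and $f''(0)^{-1}=D^{-1}\adj(S(t)-S(s))$. Hence
\begin{equation}\label{poly}
K(t,s)=\mathcal K\bigl(P(t),Q(s)\bigr),
\end{equation}
where $\mathcal K$ is a universal polynomial. The list $P(t)$ consists of finitely many $\theta$-derivatives of $\phi$ and the $a_l$ at $(\gamma(t),0)$, and $Q(s)$ is the corresponding list for $\phi$ and the $b_l$ at $(\gamma(s),0)$. In particular $K$ is smooth across $t=s$.

\begin{lemma}\label{tail}
On each side of $t=s$ there is a constant $c\ne0$ such that
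$$K(t,s)=c\,|D(t,s)|^{3m+\frac12}\,U_m(\gamma(t),\gamma(s)).$$
Moreover $a_0(\gamma(t),0)$ and $b_0(\gamma(s),0)$ are invertible.
\end{lemma}

\begin{proof}
Fix $t\ne s$. For $(x,y)$ near $(\gamma(t),\gamma(s))$, the function $\phi(x,\cdot)-\phi(y,\cdot)$ has a unique critical point near $0$, and it is nondegenerate. Let $\tau(x,y)$ be the critical value. Then $d_x\tau=d_x\phi\ne0$, and $\tau=0$ exactly when $x$ and $y$ lie on a common null geodesic. So $\tau$ is a defining function for the cone. Applying \eqref{sp} to \eqref{lax} gives
$$G\equiv\int_0^\infty e^{i\omega\tau}\sum_{j\ge0}\omega^{m-1-j}c_j(x,y)\,d\omega.$$
At $(\gamma(t),\gamma(s))$, the coefficients $c_0$ and $c_m$ are nonzero constant multiples of $|D|^{-1/2}a_0b_0$ and $|D|^{-3m-1/2}K$.

Use $\tau$ as one of the coordinates, and remove the dependence of the $c_j$ on $\tau$ by Taylor expansion. This replaces powers of $\tau$ by derivatives in $\omega$. The terms with $j<m$ then contribute a polynomial in $\omega$, and those with $j>m$ contribute $O(\omega^{-2})$. So the coefficient of $\omega^{-1}$ is $c_m|_{\tau=0}$.

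Now apply the same reduction to \eqref{green}. The terms supported on the cone give a polynomial in $\omega$, whose leading coefficient is a nonzero multiple of $U_0$. The coefficient of $\omega^{-1}$ is a nonzero constant times the jump $V|_{\tau=0}=\kappa_mU_m$. Since $U_0$ is invertible, both assertions follow.
\end{proof}

\subsection{Finite rank}
Put
\begin{equation}\label{N}
N=240\,r\quad\text{if }n=4,\qquad\qquad N=16^{n^2}r\quad\text{if }n\ge6.
\end{equation}

\begin{lemma}\label{rank}
Each entry of $K$ has the form $\sum_{i=1}^NF_i(t)E_i(s)$, with $F_i$ and $E_i$ smooth.
\end{lemma}

\begin{proof}
Expand the polynomial \eqref{poly} and collect terms. The terms are counted in the appendix.
\end{proof}

We shall also need the value of $\mathcal K$ on lists that do not come from points of $\gamma$. The next lemma is an algebraic form of the familiar fact that the asymptotic series of the Airy function does not terminate.

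\begin{lemma}\label{fold}
Let $P$ and $Q$ be arbitrary complex lists. Let $S_P$ and $S_Q$ be their Hessians, and $C_P$ and $C_Q$ the cubic Taylor terms of their phases. If the kernel of $S_P-S_Q$ is spanned by a single nonzero vector $k$, then $\mathcal K(P,Q)$ is a nonzero multiple of
$$\bigl(C_P(k)-C_Q(k)\bigr)^{2m}a_0b_0.$$
\end{lemma}

\begin{proof}
Here $D=0$ and $\adj(S_P-S_Q)=\sigma\,kk^T$ with $\sigma\ne0$. So only the terms of \eqref{Lj} with $\nu=3m$ survive. These have $j=m$, $\mu=2m$ and $l=l'=0$. Since $\tilde f^{2m}$ vanishes to order $6m$,
$$(k\cdot\partial)^{6m}\bigl(\tilde f^{2m}a_0b_0\bigr)(0)=(6m)!\,\bigl(C_P(k)-C_Q(k)\bigr)^{2m}a_0b_0.\qedhere$$
\end{proof}

\section{Sufficiency of the moment conditions}

We now prove the first main result.

\begin{theorem}\label{finite}
Let $N$ be given by \eqref{N}, and suppose that $(H_j)$ holds on $M$ for $0\le j<N$. Then $L$ satisfies Huygens' principle near every point of a dense open subset of $M$, and $(H_j)$ holds on $M$ for all $j$. If $L$ is analytic, then it satisfies Huygens' principle near every point of $M$.
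\end{theorem}

Finite rank makes the tail vanish for a short time after most points of each ray. That time might shrink to zero as the direction varies, so a second argument is needed to obtain a full neighborhood in $M$.

\subsection{Vanishing near the vertex}
The first step is the classical Wronskian argument.

\begin{lemma}\label{wronskian}
Let $F,E$ be smooth maps from an open interval to $\mathbb C^N$, with $F^{(j)}(s)\cdot E(s)=0$ for all $s$ and all $j<N$. Then, for a dense set of $s_0$, the function $F(t)\cdot E(s)$ vanishes near $(s_0,s_0)$.
\end{lemma}

\begin{proof}
In any open subinterval, let $\rho\le N$ be the greatest integer such that $F,\dots,F^{(\rho-1)}$ are independent at some point $s_0$. Near $s_0$, the vector $F^{(\rho)}$ is a smooth linear combination of these, so their span is a constant subspace. This subspace contains $F(t)$ and is annihilated by $E(s)$, for all $t$ and $s$ near $s_0$.
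\end{proof}

\subsection{Propagation along the ray}
The following lemma holds for every smooth $L$.

\begin{lemma}\label{propagation}
There is a dense set of points of $M$, each having a neighborhood $\Omega$ with the following property. Let $y\in\Omega$, and let $\gamma\subset\Omega$ be a null geodesic segment issuing from $y$. If $U_m(\cdot,y)$ vanishes on an open subinterval of $\gamma$, then it vanishes on all of $\gamma$.
\end{lemma}

\begin{proof}
Work in a coordinate chart. Let $\mathcal A$ be the ring generated over $\mathbb Q$ by the entries of $g^{ab}$, $A^a$, $B$ and all their derivatives. It is countable.

For fixed $y$, let $Z(x)$ be the list consisting of the $\partial^\alpha\Gamma$ with $|\alpha|\le2m+2$ and the entries of the $\partial^\alpha U_j$ with $j\le m$ and $|\alpha|\le2m-2j$. Apply $\partial^\alpha$ to \eqref{eik} and \eqref{transport}, for these values of $\alpha$. In each equation the only derivatives not in the list occur as the derivative of a member of the list along $g^{ab}\Gamma_a\partial_b$. Thus, along a curve with $\dot x^b=g^{ab}\Gamma_a$, the pair $(x,Z)$ is an integral curve of a vector field $\mathcal X$. The components of $\mathcal X$ lie in the polynomial ring $\mathcal A[Z]$ and do not depend on $y$. Null geodesics from $y$, with the point $y$ removed, are curves of this kind.

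The boundary of the zero set of a continuous function is nowhere dense. By Baire's theorem, there is a dense set of points $x_0$ such that each element of $\mathcal A$ either is nonzero at $x_0$ or vanishes near $x_0$. At such a point the quotients $f_1/f_2$, with $f_1,f_2\in\mathcal A$ and $f_2(x_0)\ne0$, form a field $\mathcal F$ of smooth germs. The vector field $\mathcal X$ acts on $\mathcal F[Z]$ as a derivation.

Let $u$ be an entry of $U_m$, regarded as one of the variables $Z$. Since $\mathcal F[Z]$ is Noetherian, the ideals $(u,\mathcal Xu,\dots,\mathcal X^iu)$ stabilize. So, for some $q$,
$$\mathcal X^qu=\sum_{i<q}e_i\,\mathcal X^iu,\qquad e_i\in\mathcal F[Z].$$
Only finitely many germs occur here. Hence there is a neighborhood $\Omega$ of $x_0$ on which this identity holds with smooth coefficients, for all values of $Z$ and for each entry $u$. Along $\gamma\setminus\{y\}$ it is a homogeneous linear ordinary differential equation for $u$, with smooth coefficients and leading coefficient one. The lemma follows from uniqueness for this equation, and continuity at $y$.
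\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $\Omega$ be as in Lemma \ref{propagation}. Shrink it so that it is convex and the constructions of \S\ref{separation} apply. Let $\gamma$ be any null geodesic segment in $\Omega$.

By hypothesis $U_m(\gamma(t),\gamma(s))=O(|t-s|^N)$ for each $s$. By Lemma \ref{tail} the same is true of $K$, so $\partial_t^jK(s,s)=0$ for $j<N$. Apply Lemmas \ref{rank} and \ref{wronskian} to each entry of $K$. The resulting sets of points $s_0$ are open and dense, so their intersection is too. For $s$ in this intersection, $U_m(\gamma(t),\gamma(s))=0$ for all $t$ near $s$. By Lemma \ref{propagation}, this holds for all $t$. By continuity it holds for all $s$ as well.

Hadamard's criterion now gives Huygens' principle near every point of $\Omega$. The union of the sets $\Omega$ is open and dense. Every $(H_j)$ holds on this union, and so on $M$. If $L$ is analytic, then $U_m$ is analytic along each null geodesic and vanishes to infinite order at the vertex, so it vanishes identically.
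\end{proof}

\begin{corollary}
Huygens' principle is decidable for operators whose coefficients are rational functions over $\mathbb Q$.
\end{corollary}

\begin{proof}
The conditions $(H_j)$ with $j<N$ are finitely many computable identities between rational functions.
\end{proof}

\section{Tails with vanishing moments}

This section is devoted to the second main result. Let $\eta=2\,du\,dv-|dx|^2$, with $x\in\mathbb R^d$, be the Minkowski metric, and let $M$ be the box $|u|,|v|,|x^i|<1$.

\begin{theorem}\label{counter}
Let $\mathcal C\subset(-1,1)$ be a nonempty compact, perfect, nowhere dense set. There is a smooth Ricci-flat metric $g$ on $M$, arbitrarily close to $\eta$ in $C^\infty$, whose scalar wave operator has the following properties.
\begin{enumerate}
\item Every moment condition holds on all of $M$.
\item Huygens' principle holds near a point if and only if $u\notin\mathcal C$ at that point.
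\end{enumerate}
\end{theorem}

The measure of $\mathcal C$ may be arbitrarily close to that of $(-1,1)$.

\subsection{Sandwich waves}
A plane wave in Rosen coordinates has inverse metric $2\partial_u\partial_v-S'(u)^{ij}\partial_i\partial_j$, with $S'$ positive definite. The function $v+\theta\cdot x+\frac12S(u)(\theta,\theta)$ solves the eikonal equation. So $S$ represents the Jacobi curve of every null geodesic transverse to the wave fronts. Writing $\Delta$ for the difference between the values at two points,
$$\Gamma=2\,\Delta u\,\Delta v-\Delta u\,(\Delta S)^{-1}(\Delta x,\Delta x).$$
Hence $\Box\Gamma$, and with it $U_0$, depends only on the two values of $u$. The wave operator annihilates functions of $u$, so $U_j=0$ for $j\ge1$. Thus plane waves satisfy Huygens' principle, as G\"unther discovered for $n=4$ \cite{G65}; see also \cite{Gbook}.

In Brinkmann coordinates a plane wave is $\eta+R(u)(x,x)\,du^2$. It is Ricci-flat when the symmetric matrix $R$, the \emph{profile}, is trace-free. Over any interval, $R$ determines the Jacobi curve up to a linear symplectic transformation. If $R$ has compact support, we speak of a sandwich wave.

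\begin{lemma}\label{profile}
In any interval there is a compactly supported trace-free profile, arbitrarily small in $C^\infty$, whose Jacobi curve is Zariski dense in the Lagrangian Grassmannian.
\end{lemma}

\begin{proof}
Choose real numbers $\lambda_{ij}=\lambda_{ji}$ that are linearly independent over $\mathbb Q$ for $i\le j$. Put $S^{ij}=u\,\delta^{ij}+\epsilon\,e^{\lambda_{ij}u}$ for small $\epsilon>0$. The entries with $i\le j$ are algebraically independent on every interval.

The Ricci tensor of the corresponding plane wave is a multiple of $du^2$. Multiplying the metric by $w(u)^{-2}$ changes this multiple by $(n-2)w''/w$. So a linear differential equation for $w$, with $w=1$ and $w'=0$ at one point, gives a conformally related Ricci-flat plane wave. It has the same Jacobi curve, reparametrized, and its profile is $O(\epsilon)$ in $C^\infty$ on compact sets. Multiply this profile by a cutoff function equal to one on a subinterval.
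\end{proof}

\subsection{Construction of the metric}
For each bounded interval $I$ of the complement of $\mathcal C$, we place two sandwich waves in the region $u\in I$. The first has wave fronts $u=\text{const}$. The second is a Poincar\'e transform of a sandwich wave, with wave fronts $u_I=\text{const}$, where the null covector $du_I$ is not proportional to $du$.

Take $du_I$ so close to $du$, and the waves so thin, that within $\overline M$ they occupy disjoint closed slabs contained in the region $u\in I$. Require also that $du_I\to du$ as the length of $I$ tends to zero. Choose the profiles by Lemma \ref{profile}, so small that the sum of all the perturbations of $\eta$ converges in $C^\infty$ and is as small as desired. This defines $g$.

Every point with $u\notin\mathcal C$ has a neighborhood isometric to part of a Ricci-flat plane wave, possibly flat. So Huygens' principle holds near it. These points are dense. By continuity, $g$ is Ricci-flat and every $(H_j)$ holds on $M$.

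\subsection{The tail of two waves}
\begin{proof}[Proof of Theorem \ref{counter}]
It remains to consider a point with $u\in\mathcal C$. Suppose that Huygens' principle holds near it. Take a null geodesic through the point, transverse to the level sets of $u$. Since $\mathcal C$ is perfect and nowhere dense, arbitrarily short segments $\gamma$ of this geodesic, arbitrarily near the point, cross both slabs of some interval $I$. Fix such a segment, small enough that \S\ref{separation} applies and the tail vanishes on it.

Move the origin to a point of $\gamma$ in the flat region between the two slabs. By a null rotation preserving $du$, arrange that the covector of $\gamma$ there is a multiple of $dv$. After rescaling $u_I$ and adding a constant to it, there is a vector $\beta\ne0$ such that
$$u_I=u-2\beta\cdot x+2|\beta|^2v.$$
Put $x_I=x-2\beta v$. Then $\eta=2\,du_I\,dv-|dx_I|^2$, and
\begin{equation}\label{two}
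v+\theta\cdot x+\tfrac12|\theta|^2u=\rho\left(v+\theta_I\cdot x_I+\tfrac12|\theta_I|^2u_I\right),
\end{equation}
where
$$\rho=1+2\beta\cdot\theta+|\beta|^2|\theta|^2,\qquad\theta_I=\rho^{-1}\left(\theta+|\theta|^2\beta\right).$$
In \S\ref{separation}, take the initial slice to be a spacelike hyperplane through the origin. Choose $\xi(\theta)$ so that $\phi$ is the function \eqref{two} near the origin. Then $\phi$ and $\partial_\theta\phi$ vanish at $\theta=0$ all along $\gamma$.

In the first slab the metric is $\eta+H\,du^2$, where $H(u,x)$ is a polynomial of degree at most two in $x$. The eikonal equation for $\phi=v+\psi(u,x,\theta)$ is $2\psi_u=|\partial_x\psi|^2+H$. It preserves polynomials of degree at most two in $(x,\theta)$. So on the part of $\gamma$ in this slab, $\phi=\frac12S(\theta,\theta)$, and the cubic term is zero.

The same argument in the coordinates $(u_I,v,x_I)$ shows that $\phi=\frac12\rho\,S(\theta_I,\theta_I)$ on the part of $\gamma$ in the second slab. This function of $\theta$ has Hessian $S$ and cubic term
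\begin{equation}\label{cubic}
C_S(\theta)=|\theta|^2S(\theta,\beta)-(\beta\cdot\theta)\,S(\theta,\theta).
\end{equation}

Consider the complex Zariski closure of the lists $P(t)$ with $\gamma(t)$ in the first slab, and that of the lists $Q(s)$ with $\gamma(s)$ in the second. By Lemma \ref{tail}, $\mathcal K$ vanishes on the product of these closures. By Lemma \ref{profile}, they have irreducible components $\mathcal Z_1$ and $\mathcal Z_2$ on which the Hessian is a dominant map to the space of symmetric matrices. The cubic term is zero on $\mathcal Z_1$ and is given by \eqref{cubic} on $\mathcal Z_2$.

By Lemma \ref{tail}, $a_0$ is nonzero on a dense open subset of $\mathcal Z_1$, and $b_0$ on a dense open subset of $\mathcal Z_2$. The Hessians of the points of these subsets fill sets containing nonempty Zariski open sets $O_1$ and $O_2$ of symmetric matrices.

The triples $(S_1,S_2,[k])$ with $(S_1-S_2)k=0$ form a vector bundle over $\mathbb{CP}^{d-1}$, and hence an irreducible variety. Each of the four conditions
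$$S_1\in O_1,\qquad S_2\in O_2,\qquad\operatorname{rank}(S_1-S_2)=d-1,\qquad C_{S_2}(k)\ne0$$
defines a nonempty Zariski open subset. For the last, take a real $k\neq0$ orthogonal to $\beta$, and $S_2$ with $S_2(k,\beta)\ne0$. So some triple satisfies all four. Lemma \ref{fold} then gives $P\in\mathcal Z_1$ and $Q\in\mathcal Z_2$ with $\mathcal K(P,Q)\ne0$. This is a contradiction.
\end{proof}

\section{Dependence on the rank}

\begin{theorem}
For each $r\ge3$ there is an operator of rank $r$ on four-dimensional Minkowski space, with real polynomial coefficients, that satisfies $(H_j)$ for all $j<r-1$ but does not satisfy Huygens' principle near any point. So, for $n=4$, the least $N$ for which Theorem \ref{finite} holds lies between $r$ and $240r$.
\end{theorem}

\begin{proof}
Choose a row $p(u)$ and a column $q(u)$, each consisting of $r-2$ polynomials, with $p(u)q(u')=(u-u')^{r-3}$. Put
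$$f=\begin{pmatrix}0&p&0\\0&0&q\\0&0&0\end{pmatrix},\qquad L=2\partial_u\partial_v-\partial_1^2-\partial_2^2+2x^1f(u)\,\partial_v.$$
Then $f(u)f(u')=(u-u')^{r-3}J$, where $J$ is the matrix unit in the upper right corner. All triple products of values of $f$ vanish.

Let $s$ and $t$ be the values of $u$ at the vertex and at the variable point. Let $\ell(u)$ be the value of $x^1$ along the straight segment between these points. By \eqref{transport},
$$U_0=1-\int_s^t\ell(u)f(u)\,du+\int_s^t\!\!\int_s^u\ell(u)\ell(u')(u-u')^{r-3}\,du'\,du\;J.$$
This is independent of $v$ and $x^2$, and $\partial_1\ell(u)=(u-s)/(t-s)$. Hence
$$-LU_0=\partial_1^2U_0=c\,(t-s)^{r-1}J$$
with $c>0$. Then \eqref{transport} gives $U_1=\frac{c}{4r}(t-s)^{r-1}J$, which has exact order $r-1$ along null geodesics transverse to the level sets of $u$.
\end{proof}

\appendix

\section{Counting the terms of the tail kernel}

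We complete the proof of Lemma \ref{rank}. Give $\partial_\theta^\alpha\phi$ the weight $|\alpha|-2$, for $|\alpha|\ge3$. Give $\partial_\theta^\alpha a_l$ and $\partial_\theta^\alpha b_l$ the weight $|\alpha|+2l$. A term of \eqref{Lj} distributes $2\nu$ derivatives among $\mu$ factors $\tilde f$ and the amplitude. So each term of $K$ has total weight
$$2\nu-2\mu+2l+2l'=2m=d.$$
Its coefficient is a constant times $D^{3m-\nu}$ times $\nu$ entries of $\adj(S(t)-S(s))$. A fixed entry of $K$ involves only one row of the $a_l$ and one column of the $b_l$.

\subsection{Four dimensions}
Here $d=2$ and $m=1$. Both $D$ and the entries of the adjugate are linear in the five quantities
$$1,\quad S_{11},\quad S_{12},\quad S_{22},\quad\det S$$
at each of the two points. These quantities satisfy a quadratic relation, so cubic forms in them span a space of dimension at most $35-5=30$. Sort the terms by their weight at $\gamma(t)$.
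\begin{itemize}
\item In weight zero, the factor at $\gamma(t)$ is such a cubic form times an entry of $a_0$. These factors span at most $30r$ dimensions.
\item In weight one, the entry of $a_0$ is either multiplied by one of the four third derivatives of $\phi$, or replaced by one of its two first derivatives. These factors span at most $180r$ dimensions.
\item In weight two, the factor at $\gamma(s)$ has weight zero. Those factors span at most $30r$ dimensions.
\end{itemize}
So each entry of $K$ is a sum of at most $240r$ products.

\subsection{Higher dimensions}
The coefficients are polynomials of degree at most $3md=3d^2/2$ in the $d(d+1)/2$ entries of $S(t)$. They lie in a space of dimension at most $2^{2d^2+d/2}$.

The rest of the factor at $\gamma(t)$ consists of a derivative of an entry of some $a_l$, of weight $w_0\ge0$, and derivatives of $\phi$ of weights $w_1,w_2,\ldots\ge1$. There are $2^w$ such sequences of weights with sum $w$. Apart from the $r$ choices of the entry, a factor of weight $w_i$ can be chosen in at most $d^{3w_i}$ ways. Since $d\le2^{d/2}$ for even $d$, the number of possibilities is at most
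$$r\sum_{w=0}^d(2d^3)^w\le2r\,(2d^3)^d\le2^{1+d+3d^2/2}\,r.$$
The product of the two bounds is $2^{7d^2/2+3d/2+1}\,r$, which is at most $16^{n^2}r$.

\end{document}
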